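\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\abar}{\overline{a}}
\newcommand{\bbar}{\overline{b}}
\newcommand{\xbar}{\overline{x}}
\newcommand{\ybar}{\overline{y}}
\newcommand{\Aut}{\operatorname{Aut}}

\title[A short proof of the jumps in speeds]{A short proof of the jumps in speeds of hereditary properties in finite relational languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

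\begin{abstract}
The speed of a hereditary class of finite structures counts its members with universe $\{1,\ldots,n\}$. Laskowski and Terry proved that in any finite relational language, the speed is eventually of the form $\sum_i p_i(n)i^n$ with rational polynomials $p_i$, or is $n^{(1-1/k-o(1))n}$ for an integer $k\geq 2$, or is at least $n^{(1-o(1))n}$. Their argument rests on the model theory of mutually algebraic structures. We give a short proof which stays within finite structures and assumes nothing beyond Dickson's lemma. It uses a single counting lemma, together with a greedy procedure which reduces an arbitrary relation to relations of bounded degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $\calL$ be a \emph{finite relational language}, that is, a finite set of relation and constant symbols. A class $\calH$ of finite $\calL$-structures is a \emph{hereditary $\calL$-property} if it contains every structure that embeds into one of its members. We write $\calH_n$ for the set of members with universe $[n]=\{1,\ldots,n\}$, and call $n\mapsto|\calH_n|$ the \emph{speed} of $\calH$. For graphs, Scheinerman and Zito \cite{SZ} found that speeds fall into well separated ranges, and Balogh, Bollob\'as, and Weinreich \cite{BBW1,BBW2} described the ranges below the Bell numbers. Laskowski and Terry showed that the same ranges occur in every finite relational language. The purpose of this paper is to give a simpler proof of their theorem.

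\begin{Theorem}[{\cite[Theorem 1.3]{LT}}]\label{thm:main}
Every hereditary property $\calH$ in a finite relational language satisfies one of the following.
\begin{enumerate}
\item For some $k\in\mathbb{N}$ and $p_1,\ldots,p_k\in\mathbb{Q}[x]$, we have $|\calH_n|=\sum_{i=1}^kp_i(n)i^n$ for all large $n$.
\item For some integer $k\geq 2$, we have $|\calH_n|=n^{(1-\frac1k-o(1))n}$.
\item $|\calH_n|\geq n^{(1-o(1))n}$.
\end{enumerate}
\end{Theorem}

When the maximum arity of $\calL$ is $r\geq 1$, earlier results of Terry \cite{T1,T2} show that either $|\calH_n|\leq 2^{n^{r-\epsilon}}$ for some $\epsilon>0$ and all large $n$, or $|\calH_n|=2^{Cn^r+o(n^r)}$ for some $C>0$. Splitting case (3) accordingly gives the four ranges of \cite[Theorem 1.4]{LT}, exactly as in that paper. We make no use of these results below.

To our knowledge, the argument in \cite{LT} is the only previous proof of Theorem \ref{thm:main} for arbitrary arity. It divides according to whether $\calH$ is \emph{mutually algebraic}, which amounts to saying that its relations can be rebuilt from definable relations of bounded degree. The hard step is to show that (3) holds when they cannot. This step uses the theory developed in \cite{L1,L2,LTarrays}, including global types over $\aleph_1$-saturated models and their free products. These tools produce an indiscernible grid of tuples, and control the ``hybrid'' tuples which take entries from several members of the grid.

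We replace this step by the two arguments of Section \ref{sec:reduce}. Given a relation, consider a \emph{minimal} set of coordinates along which its fibres have unbounded size. By minimality these fibres have bounded degree, so hybrid tuples can simply be avoided. Now use the fibres, greedily, to cut out disjoint large sets. If we obtain many, then (3) holds. If we get stuck, then every fibre is close to a union of the sets found so far, and a symmetric difference with boundedly many products makes these fibres bounded. This operation does not spoil any set of coordinates whose fibres were already bounded, so it can be repeated. The easier parts of the proof also become shorter. One counting lemma gives all of the lower bounds, and Dickson's lemma gives the formula in (1).

Several ideas come from earlier work. The use of twin classes and templates for (1), and of connected components for (2), follows \cite{BBW1,LT}. The goal of reducing to bounded degree is that of \cite{LT}, and Lemma \ref{lem:count} adapts the count of rearranged tuples in \cite[Section 4.3]{LT}. For graphs, reaching bounded degree by complementing edges between boundedly many sets is a familiar technique (see \cite{BBW1,GHLOR}), and such ``flips'' have been extended to relational structures in \cite{PT}. The majority vote in Proposition \ref{prop:reduce} is a standard device from stability theory, which also appears in \cite[Section 3]{LTarrays}. Our main contribution is the greedy procedure and the induction on sets of coordinates, which together remove the need for model theory.

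With little extra work, the proof determines the speed in case (2) up to a factor $2^{O(n)}$, and improves (3) to $|\calH_n|\geq (cn/\log n)^n$ (Corollary \ref{cor:sharp}). The latter is within an exponential factor of the Bell number $\mathcal{B}_n$, the speed of the class of equivalence relations. The jump is known to reach $\mathcal{B}_n$ itself for graphs \cite{BBW2}, and for the analogous orbit counts of $\omega$-categorical structures \cite{BBH}. Our argument does not settle the following.

\begin{Question}
Does case (3) of Theorem \ref{thm:main} imply $|\calH_n|\geq\mathcal{B}_n$ for all large $n$?
\end{Question}

\subsection{Notation and outline}

Section \ref{sec:basic} derives the formula in case (1). Section \ref{sec:degree} contains the counting lemma, and proves the theorem for properties built from relations of bounded degree. Section \ref{sec:reduce} shows that every property outside case (3) is of this kind, and Section \ref{sec:proof} concludes.

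Fix $\calL$ and a hereditary $\calL$-property $\calH$. A quantity is \emph{bounded} if it is at most a constant independent of $\calM\in\calH$. Terms written $o(1)$ may have either sign. The universe of $\calM$ is $M$. We view each constant symbol as a unary relation which holds of exactly one element, called a \emph{named} element. Thus if $\calM\in\calH$ and a nonempty set $N\subseteq M$ contains the named elements, then the induced structure $\calM[N]$ lies in $\calH$. Counting the labelled copies of an $n$-element structure $\calN\in\calH$ gives
\begin{equation}\label{eq:aut}
|\calH_n|\geq n!/|\Aut(\calN)|.\tag{$*$}
\end{equation}
We will use the estimate $n!\geq(n/e)^n$ without comment.

A \emph{parameter set} in $\calM$ is a set $A\subseteq M$ containing the named elements. A set $Q\subseteq M^s$ is \emph{$A$-definable} if it is defined by a quantifier-free formula with parameters from $A$. In that case, whenever $A\subseteq N\subseteq M$, every automorphism of $\calM[N]$ fixing $A$ pointwise preserves $Q\cap N^s$. Tuples may have repeated entries. The \emph{degree} of $Q$ is the maximum, over $v\in M$, of the number of tuples of $Q$ having $v$ as an entry.

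\section{Case 1: boundedly many twin classes}\label{sec:basic}

Two elements of a structure are \emph{twins} if they are equal or their transposition is an automorphism. This is an equivalence relation, because $(a\,c)=(a\,b)(b\,c)(a\,b)$. As in \cite{LT}, we call $\calH$ \emph{basic} if the number of twin classes is bounded.

\begin{Theorem}\label{thm:basic}
If $\calH$ is basic, then case (1) of Theorem \ref{thm:main} holds.
\end{Theorem}

\begin{proof}
It suffices to show that the exponential generating function $\sum_{n\geq1}|\calH_n|x^n/n!$ lies in $\mathbb{Q}[x,e^x]$. Indeed, for $n>j$ the coefficient of $x^n/n!$ in $x^je^{ix}$ is $n(n-1)\cdots(n-j+1)\,i^{n-j}$, which is zero if $i=0$, and is a rational polynomial in $n$ times $i^n$ if $i\geq1$. Since $\calH$ is basic, we may fix $q$ and count only the members with exactly $q$ twin classes.

A \emph{colouring} is a surjection $c:[n]\to[q]$, and its \emph{size vector} is $(|c^{-1}(i)|)_{i\in[q]}\in\mathbb{Z}_{>0}^q$. The \emph{pattern} of a tuple records the colour of each entry and which entries are equal. A \emph{template} $\tau$ assigns to each symbol of $\calL$ a set of patterns of the appropriate length. Let $\tau(c)$ be the structure on $[n]$ in which each symbol holds of exactly the tuples with the assigned patterns. Elements of the same colour are twins in $\tau(c)$. There are finitely many templates, and we order them linearly. Call $(\tau,c)$ \emph{good} if
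\begin{enumerate}[(i)]
\item $\tau(c)\in\calH$,
\item no two colour classes lie in the same twin class of $\tau(c)$, and
\item no template $\tau'<\tau$ satisfies $\tau'(c)=\tau(c)$.
\end{enumerate}
Suppose $\calM\in\calH_n$ has $q$ twin classes, and $c$ is one of the $q!$ colourings having these as its colour classes. Every colour-preserving permutation is a product of transpositions of twins, hence an automorphism. So tuples with the same pattern satisfy the same relations, and $\calM=\tau(c)$ for some $\tau$. Therefore $\calM$ arises from exactly $q!$ good pairs. Conversely, every good pair gives such an $\calM$. It remains to count, for a fixed $\tau$, the colourings $c$ for which $(\tau,c)$ is good.

Consider the statements ``$\tau(c)\in\calH$'', ``colours $i$ and $j$ lie in the same twin class of $\tau(c)$'', and ``$\tau'(c)=\tau(c)$''. Each depends only on the size vector of $c$. Each remains true when an element is deleted from a colour class of size at least two. (For the first, note that a named element has no twin but itself, so it is not deleted.) Hence the good size vectors form a Boolean combination of downward closed subsets of $\mathbb{Z}_{>0}^q$.

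Dickson's lemma \cite{D} states that every subset of $\mathbb{Z}_{>0}^q$ has finitely many minimal elements in the coordinatewise order. So the complement of a downward closed set is a finite union of orthants $\{u:u\geq v\}$. The whole space is an orthant, as is the intersection of two orthants. Consequently, the indicator function of the good size vectors is an integer combination of indicator functions of orthants. Finally, the colourings with size vector at least $v$ have exponential generating function
\[
\prod_{i=1}^q\Big(e^x-\sum_{0\leq j<v_i}\frac{x^j}{j!}\Big)\in\mathbb{Q}[x,e^x].\qedhere
\]
\end{proof}

\section{Relations of bounded degree}\label{sec:degree}

We begin with the lemma which supplies every lower bound in Theorem \ref{thm:main}. It will be used with $m=1$ in this section, and with $k=1$ in the next.

\begin{Lemma}\label{lem:count}
Let $d,k,m,n,s$ be positive integers with $m\leq n$, let $\calM\in\calH$, and let $A$ be a parameter set with $|A|\leq n$. Suppose $Q_1,\ldots,Q_m\subseteq M^s$ are pairwise disjoint $A$-definable sets, each of degree at most $d$ and of size greater than $sd^2n^2$. If all their tuples have at least $k$ distinct entries, then
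\[
|\calH_n|\geq n!\;n^{-|A|-s}\,\big(2s^{2s}n/m\big)^{-n/k}.
\]
\end{Lemma}

\begin{proof}
Call two elements \emph{close} if they are equal or occur together in a tuple of some $Q_i$. An element is close to at most $smd$ elements. So if $|X|\leq n$, then at most $n\cdot smd\cdot d<|Q_i|$ tuples of $Q_i$ have an entry close to an element of $X$.

Choose tuples $\bbar_1,\bbar_2,\ldots$ from $Q_1,\ldots,Q_m,Q_1,\ldots$ in rotation, and let the \emph{block} $B_j$ be the set of entries of $\bbar_j$. We require that no element of $B_j$ is close to an element of $A\cup B_1\cup\dots\cup B_{j-1}$, which is possible as long as this union has at most $n$ elements. Let $B_{u+1}$ be the first block which takes the size of the union above $n$. Adding fewer than $s$ of its elements to $A$, we obtain a set $A'$ such that $N=A'\cup B_1\cup\dots\cup B_u$ has exactly $n$ elements. Note that $u\leq n/k$, and that each $Q_i$ supplied at most $\lceil n/m\rceil\leq 2n/m$ of $\bbar_1,\ldots,\bbar_u$.

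Let $G$ be the group of automorphisms of $\calM[N]$ fixing $A'$ pointwise, and let $g\in G$. Then $g$ preserves each $Q_i\cap N^s$. For $j\leq u$, the entries of $g(\bbar_j)$ are therefore pairwise close, and they lie outside $A'$, so they lie in a single block. The same applies to $g^{-1}$, so $g$ permutes $B_1,\ldots,B_u$.

If $g(B_j)=B_{j'}$ and $\bbar_{j'}\in Q_i$, then $g^{-1}(\bbar_{j'})\in Q_i\cap B_j^s$. As the $Q_i$ are disjoint, at most $s^s$ of them meet $B_j^s$. Given $j$, this leaves at most $s^s\cdot 2n/m$ possibilities for $j'$, and there are at most $s^s$ bijections $B_j\to B_{j'}$. Hence $|G|\leq(2s^{2s}n/m)^{n/k}$. The index of $G$ in $\Aut(\calM[N])$ is at most $n^{|A'|}\leq n^{|A|+s}$, so the lemma follows from \eqref{eq:aut}.
\end{proof}

The next definition is a finite counterpart of the totally bounded frames of \cite{LT} and the MA-presentations of \cite{BL}.

\begin{Definition}
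A \emph{definable relation} $R$ of arity $s\geq1$ is a choice, for each $\calM\in\calH$, of a set $R^\calM\subseteq M^s$ which is $A$-definable for some parameter set $A$ of bounded size. No compatibility is required between the choices for different $\calM$. We omit the superscript when working in a fixed $\calM$.

We say $R(\xbar)$ is a \emph{Boolean combination} of $E_1,\ldots,E_q$ if it is given, in every $\calM\in\calH$, by one fixed Boolean expression whose atoms are relations $E_j$ applied to subtuples of $\xbar$. A \emph{presentation} of $\calH$ is a finite list $E_1,\ldots,E_q$ of definable relations of bounded degree, such that every symbol of $\calL$ is a Boolean combination of them.
\end{Definition}

Given a presentation, each $\calM\in\calH$ is determined by its universe and the sets $E_j^\calM$. Moreover, any permutation of $M$ preserving these sets is an automorphism of $\calM$.

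\begin{Theorem}\label{thm:degree}
Suppose $\calH$ has a presentation. Then $\calH$ is basic, or $|\calH_n|\geq n^{(1-o(1))n}$, or there is an integer $k\geq2$ such that for all large $n$,
\[
2^{-O(n)}n^{(1-1/k)n}\leq|\calH_n|\leq 2^{O(n)}n^{(1-1/k)n}.
\]
\end{Theorem}

\begin{proof}
Let $E_1,\ldots,E_q$ be a presentation, and let $t\geq1$ bound their arities. For $\calM\in\calH$, consider the hypergraph on $M$ whose edges are the sets of entries of the tuples in the $E_j^\calM$. Each element has boundedly many neighbours in this hypergraph. Let $v_k(\calM)$ be the number of elements in connected components of size at least $k$.

We first show that if $v_k$ is unbounded, then $|\calH_n|\geq 2^{-O(n)}n^{(1-1/k)n}$. Put $s=k+t$. Let $Q^\calM$ consist of the $s$-tuples whose set of entries has size at least $k$ and is connected by the edges it contains. This is a quantifier-free condition on the $E_j$ and equality, so $Q$ is a definable relation. It has bounded degree, since the entries of such a tuple are within distance $s$ of each other. Starting from any element of a component of size at least $k$, we can grow a connected set one edge at a time until its size first reaches at least $k$. Its size is then at most $s$. So each such element is an entry of a tuple of $Q^\calM$, and $|Q^\calM|\geq v_k(\calM)/s$ is unbounded. For every large $n$ we may therefore apply Lemma \ref{lem:count} to a suitable $\calM$, with $m=1$, to get
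\[
|\calH_n|\geq n!\;n^{-O(1)}(2s^{2s}n)^{-n/k}\geq 2^{-O(n)}n^{(1-1/k)n}.
\]

If every $v_k$ is unbounded, it follows that $|\calH_n|\geq n^{(1-o(1))n}$. Otherwise, let $k\geq1$ be least such that $v_{k+1}$ is bounded, say by $w$.

Suppose $k=1$. Two elements which form singleton components, and which satisfy the same formulas $E_j(x,\ldots,x)$, are twins. So there are at most $w+2^q$ twin classes, and $\calH$ is basic.

Suppose $k\geq2$. Then $v_k$ is unbounded, which gives the lower bound. For the upper bound, we describe $\calM\in\calH_n$ in three steps. First, specify the set of least elements of components, in at most $2^n$ ways. Second, for every other element, specify the least element of its component. A component of size $j\leq k$ contains $j-1\leq(1-1/k)j$ such elements, so this can be done in at most $n^{w+(1-1/k)n}$ ways. Third, specify the relations $E_1,\ldots,E_q$ on each component. Components have size at most $\max\{k,w\}$, so this can be done in $2^{O(n)}$ ways. These data determine $\calM$, and the upper bound follows.
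\end{proof}

\section{The dividing line: reduction to bounded degree}\label{sec:reduce}

In this section we show that $\calH$ has a presentation unless its speed is large. \textbf{Throughout the section, assume that case (3) of Theorem \ref{thm:main} fails.} Thus for some $\epsilon>0$ there are arbitrarily large $n$ with $|\calH_n|<n^{(1-\epsilon)n}$.

Given a relation $R(\xbar,\ybar)$, where $\xbar$ and $\ybar$ are nonempty, its \emph{fibre} over $\bbar$ is the set $R_{\bbar}=\{\abar:R(\abar,\bbar)\}$. Our first lemma says that if the fibres have bounded degree, then they are all close to unions of sets from a short list.

\begin{Lemma}\label{lem:greedy}
Let $R(\xbar,\ybar)$ be a definable relation whose fibres $R_{\bbar}$ have degree at most a constant $d\geq 1$. Then there are positive integers $m,T$ and definable relations $Q_1(\xbar),\ldots,Q_m(\xbar)$ such that the following hold in every $\calM\in\calH$.
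\begin{enumerate}[(a)]
\item The $Q_i$ are pairwise disjoint, and each nonempty $Q_i$ is contained in a fibre of $R$.
\item For all $\bbar$, we have $|R_{\bbar}\setminus\bigcup_iQ_i|<T$.
\item For all $\bbar$ and $i$, we have $|Q_i\cap R_{\bbar}|<T$ or $|Q_i\setminus R_{\bbar}|<T$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $s=|\xbar|$ and $t=|\ybar|$, and let $w$ bound the size of the parameter sets for $R$. For $m=\lceil n/\log n\rceil$ we have $n^{tm}=2^{O(n)}$, and so
\[
f(n):=n!\;n^{-w-tm-s}\,(2s^{2s}n/m)^{-n}\geq 2^{-O(n)}(n/\log n)^n=n^{(1-o(1))n}.
\]
We can therefore fix one value of $n$, and the corresponding $m$, such that $w+tm\leq n$ and $|\calH_n|<f(n)$. Set $T=sd^2n^2+1$.

Given $\calM\in\calH$, we build a list of sets $Q_i$. Start with the empty list and a parameter set $A$ for $R^\calM$ of size at most $w$. As long as some $\bbar$ allows it, perform one of the following steps, and add the entries of $\bbar$ to $A$.
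\begin{itemize}
\item If $R_{\bbar}\setminus\bigcup_iQ_i$ has size at least $T$, append it to the list.
\item If $Q_i\cap R_{\bbar}$ and $Q_i\setminus R_{\bbar}$ both have size at least $T$, replace this one set $Q_i$ by these two sets.
\end{itemize}
Each step lengthens the list by one and adds at most $t$ elements to $A$. At all times, the sets in the list are pairwise disjoint, $A$-definable, and of size at least $T$. Each is contained in a fibre, so has degree at most $d$. If we completed $m$ steps, then Lemma \ref{lem:count} with $k=1$ would give $|\calH_n|\geq f(n)$, a contradiction. So the process stops sooner, with $|A|\leq w+tm$. Since no step is possible, (b) and (c) hold. Pad the list with empty sets so that it has length $m$.
\end{proof}

We now apply the lemma repeatedly, treating one set of coordinates at a time.

\begin{Proposition}\label{prop:reduce}
Every definable relation is a Boolean combination of definable relations of bounded degree. In particular, $\calH$ has a presentation.
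\end{Proposition}

\begin{proof}
Let $R$ be a definable relation of arity $\ell$. For $J\subseteq[\ell]$, a \emph{$J$-fibre} of $R^\calM$ is a subset of $M^J$ obtained by fixing the values of the coordinates outside $J$. Call $J$ \emph{thin} for $R$ if the $J$-fibres have bounded size. The empty set is thin. If all $J$-fibres have size at most $D$, then so do all $J'$-fibres for $J'\subseteq J$. We use induction on $\ell$ and, for fixed $\ell$, on the number of sets which are not thin.

If every proper subset of $[\ell]$ is thin, then fixing one coordinate leaves boundedly many tuples of $R$. So $R$ itself has bounded degree. This covers the case $\ell=1$.

Otherwise, choose a set $I\subsetneq[\ell]$ which is not thin, and is minimal under inclusion with this property. Then $I\neq\emptyset$. Write $R$ as $R(\xbar,\ybar)$, where $\xbar$ lists the coordinates in $I$. Since $I\setminus\{i\}$ is thin for each $i\in I$, the fibres $R_{\bbar}$ have bounded degree. Let $m$, $T$, and $Q_1,\ldots,Q_m$ be given by Lemma \ref{lem:greedy}. In each $\calM\in\calH$, choose $Z_i\subseteq Q_i$ of size $\min\{|Q_i|,2T\}$, and set
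\[
P_i=\{\bbar:|Z_i\cap R_{\bbar}|\geq T\}\qquad\text{and}\qquad R'=R\mathbin{\triangle}\bigcup_{i=1}^m(Q_i\times P_i).
\]
These are definable relations, since the only new parameters are the boundedly many entries of the tuples in the $Z_i$. We make two claims about $R'$.

\emph{The set $I$ is thin for $R'$.} Fix $\bbar$ and $i$. If $\bbar\in P_i$, then $|Q_i\cap R_{\bbar}|\geq T$, so by (c) the set $Q_i\cap R'_{\bbar}=Q_i\setminus R_{\bbar}$ has size less than $T$. If $\bbar\notin P_i$, then $Q_i\cap R'_{\bbar}=Q_i\cap R_{\bbar}$ again has size less than $T$. This is immediate when $Z_i=Q_i$, and otherwise it follows from (c), because $|Z_i\setminus R_{\bbar}|>T$. Outside $\bigcup_iQ_i$ the sets $R'_{\bbar}$ and $R_{\bbar}$ agree, so (b) gives $|R'_{\bbar}|<(m+1)T$.

\emph{Every set $J$ which is thin for $R$ is thin for $R'$.} Let $D$ bound the size of the $J$-fibres of $R$. A $J$-fibre of $Q_i\times P_i$ is the product of a $(J\cap I)$-fibre of $Q_i$ and a $(J\setminus I)$-fibre of $P_i$. By (a), the first factor is contained in a $(J\cap I)$-fibre of $R$, so it has size at most $D$. Every $\bbar\in P_i$ satisfies $R(\abar,\bbar)$ for some $\abar\in Z_i$. So the second factor is covered by at most $2T$ of the $(J\setminus I)$-fibres of $R$, and has size at most $2TD$. Hence the $J$-fibres of $R'$ have size at most $D+2mTD^2$.

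By the two claims, fewer sets fail to be thin for $R'$ than for $R$. The relations $Q_i$ and $P_i$ have arity less than $\ell$. So the induction hypothesis applies to all of these relations, and the identity $R=R'\mathbin{\triangle}\bigcup_i(Q_i\times P_i)$ gives the conclusion for $R$. Applying this to each symbol of $\calL$ yields a presentation.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and sharper bounds}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose (3) fails. By Proposition \ref{prop:reduce}, $\calH$ has a presentation. By Theorem \ref{thm:degree}, either (2) holds or $\calH$ is basic. In the latter case, (1) holds by Theorem \ref{thm:basic}.
\end{proof}

We finish by recording some further consequences of the argument. The first of them is \cite[Corollary 5.1]{LT}.

\begin{Corollary}\label{cor:sharp}
The cases of Theorem \ref{thm:main} can be sharpened as follows.
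\begin{enumerate}[(i)]
\item Case (1) holds if and only if $\calH$ is basic.
\item In case (2), we have $\log|\calH_n|=(1-\frac1k)n\log n+O(n)$.
\item In case (3), there is $c>0$ such that $|\calH_n|\geq(cn/\log n)^n$ for all large $n$.
\end{enumerate}
\end{Corollary}

\begin{proof}
The three cases are mutually exclusive, so (i) and (ii) follow from the proof above and Theorem \ref{thm:degree}.

For (iii), suppose that (3) holds but there is no such $c$. The standing assumption of Section \ref{sec:reduce} was used only to choose $n$ in Lemma \ref{lem:greedy}, and that choice is still possible. So $\calH$ has a presentation, with arities at most $t$, say. By the proof of Theorem \ref{thm:degree}, the associated hypergraphs have components of unbounded size.

Given a large $n$, take $\calM\in\calH$ with a component of size greater than $n$, and a parameter set $A$ of bounded size over which the presentation is defined. Grow a connected set $B$ from an element $v$ of this component, one edge at a time, stopping at the last stage with $|A\cup B|\leq n$. Add a set $Y$ of fewer than $t$ further elements so that $N=A\cup B\cup Y$ has size $n$. An automorphism of $\calM[N]$ fixing $A\cup Y\cup\{v\}$ pointwise preserves the edges inside $N$. Each element of $B\setminus\{v\}$ shares such an edge with an element added before it, so it has boundedly many possible images once the earlier images are known. Hence $|\Aut(\calM[N])|\leq n^{O(1)}2^{O(n)}$. Now \eqref{eq:aut} gives $|\calH_n|\geq 2^{-O(n)}n!$ for all large $n$, a contradiction.
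\end{proof}

\end{document}
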